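# A short proof of the Al Helal–Lebl inequality for hermitian rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Helal and Lebl proved that $\operatorname{rank}QP^d\ge\operatorname{rank}P^d$ whenever $P$ has bidegree at most $(1,1)$ and $Q\not\equiv0$ is real-analytic near a zero of $P$. We give a one-page proof. It uses the product rule to exhibit the required number of linearly independent derivatives of $QP^d$, and it needs no normal form for $P$ and no limiting argument. The same argument gives a bound for an arbitrary real-analytic $P$.

## 1. The theorem and previous work

Let $R$ be a complex-valued real-analytic function near $p\in\mathbb C^n$. Its *(hermitian) rank* is the least $N$ such that
$$R(z,\bar z)=\sum_{i=1}^N\phi_i(z)\overline{\psi_i(z)}$$
near $p$, with $\phi_i,\psi_i$ holomorphic. The rank is $\infty$ if there is no such $N$. If $R$ is a polynomial, truncating Taylor series shows that $\phi_i,\psi_i$ may be taken to be polynomials. A polynomial $P(z,\bar z)$ has *bidegree at most $(1,1)$* if it is affine in $z$ and affine in $\bar z$.

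**Theorem 1** (Al Helal–Lebl [1]). *Let $n\ge1$ and $d\ge0$. Let $P$ be a polynomial on $\mathbb C^n$ of bidegree at most $(1,1)$ that vanishes at $p$, and put $r=\operatorname{rank}P$. For every nonzero real-analytic germ $Q$ at $p$,*
$$\operatorname{rank}QP^d\ \ge\ \operatorname{rank}P^d=\binom{r+d-1}{d}.$$

The case $P=\|z\|^2$, $d=1$ is Huang's lemma [4]. D'Angelo and Lebl [3] treated $P=\|z\|^2$ for all $d$. They reduced the problem to a count of monomials, which they carried out by induction.

The simplest proof of the full theorem that I know of is the weighted-initial-form proof in [1]. It has three stages.

1. The rank is identified with the rank of an infinite coefficient matrix. It is shown to be invariant under changes of base point and under separate coordinate changes in $z$ and $\bar z$ [1, §2].
2. Reducible $P$ is treated separately, and $Q$ is made nonzero at the base point. Then $P$ is put into one of three normal forms. Further translations and restrictions reduce these to a single full-rank form [1, §3].
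3. A weighted scaling degenerates $QP^d$ to a power of a model polynomial. Semicontinuity of rank and a computation of the model's coefficient matrix finish the proof [1, §4].

**What is new.** Section 2 gives a direct proof of Theorem 1, independent of the results above. The idea is to replace $\bar z$ by an independent variable $\zeta$ and differentiate in $\zeta$ at a suitable point $b$. Derivatives of different orders vanish to different orders along the hyperplane $P(\cdot,b)=0$. Derivatives of the same order have distinct monomials as their leading coefficients along it. Hence the derivatives are linearly independent, and counting them gives the bound. Section 3, which is not needed for Theorem 1, extends the bound to arbitrary real-analytic $P$.

**Borrowed ideas.** The multinomial upper bound, and the idea in Step 1 of dividing $Q$ by $P$ and moving to a nearby point, are from [1]. Both are proved again below. Differentiating a polarized identity and restricting to a Segre variety $P(\cdot,b)=0$ is a standard technique in CR geometry; see [2] for its use on identities of the form $\rho'\circ H=a\rho^k$. A count organized by order of divisibility appears in the monomial case in [3].

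## 2. Proof of Theorem 1

The case $P\equiv0$ is trivial, with the conventions $P^0=1$ and $\binom{-1}{0}=1$. So assume $r\ge1$, and translate $p$ to $0$.

Raising a sum of $r$ products to the $d$-th power gives $\operatorname{rank}P^d\le\binom{r+d-1}{d}$. It therefore suffices to prove that $N=\operatorname{rank}QP^d$ is at least $\binom{r+d-1}{d}$. The case $Q=1$ then gives the stated equality.

We may assume $N<\infty$. Replacing $\bar z$ by an independent variable $\zeta$ in the Taylor series gives an identity of holomorphic functions
$$Q(z,\zeta)P(z,\zeta)^d=\sum_{i=1}^N f_i(z)g_i(\zeta)\tag{1}$$
on a polydisc $\Omega$ about $0\in\mathbb C^{2n}$. Exchanging $z$ and $\zeta$ changes neither $r$ nor the form of (1).

**Step 1: choose a point.** We may assume that $P$ has a zero in $\Omega$ at which $\nabla_zP\ne0$. Indeed, if the affine function $P(\cdot,0)$ is not identically zero, the origin is such a point. Otherwise, choose a small $a_0$ with $P(a_0,\cdot)\not\equiv0$. This affine function vanishes at $0$, so $\nabla_\zeta P(a_0,0)\neq0$, and we exchange $z$ and $\zeta$.

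On a small neighborhood of this zero, $\nabla_zP\neq0$ and $P$ is one of a system of holomorphic coordinates. By the identity theorem, $Q\not\equiv0$ there. Expanding $Q$ in powers of the coordinate $P$ gives $Q=P^eG$, where $e\geq 0$ and $G$ does not vanish identically on $\{P=0\}$. Put $m=d+e$. We can thus choose $(a,b)\in\Omega$ such that
$$P(a,b)=0,\qquad \nabla_zP(a,b)\ne0,\qquad G(a,b)\ne0,$$
and $QP^d=GP^m$ near $(a,b)$.

**Step 2: differentiate.** Write
$$P(z,\zeta)=u(z)+\sum_{j=1}^n(\zeta_j-b_j)\,\ell_j(z),$$
with $u,\ell_j$ affine. Then $u(a)=0$ and $u\not\equiv0$. The span of $u,\ell_1,\dots,\ell_n$ has dimension at least $r$, since expanding in a basis of this span writes $P$ as a sum of that many products. Renumber the $\zeta_j$ so that $u,\ell_1,\dots,\ell_{r-1}$ are linearly independent, and put $\ell=(\ell_1,\dots,\ell_{r-1})$.

For each multi-index $\alpha=(\alpha_1,\dots,\alpha_{r-1})$ with $|\alpha|\le d$, and for $z$ near $a$, set
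$$F_\alpha(z)=\partial_\zeta^\alpha\,(GP^m)(z,b).$$
There are $\binom{r+d-1}{d}$ such multi-indices. By (1), every $F_\alpha$ lies in the span of $f_1,\dots,f_N$. So it remains to show that the $F_\alpha$ are linearly independent.

The product rule gives
$$F_\alpha=\frac{m!}{(m-|\alpha|)!}\;G(\cdot,b)\;\ell^\alpha\,u^{m-|\alpha|}\;+\;u^{m-|\alpha|+1}E_\alpha\tag{2}$$
with $E_\alpha$ holomorphic. The first term arises when the $|\alpha|$ derivatives fall on $|\alpha|$ different factors $P$. Every other term leaves at least $m-|\alpha|+1$ factors $P$ undifferentiated.

**Step 3: independence.** Suppose that $\sum c_\alpha F_\alpha=0$ is a nontrivial relation. Let $k$ be the largest $|\alpha|$ with $c_\alpha\ne0$, so that
$$h(y)=\sum_{|\alpha|=k}c_\alpha y^\alpha$$
is a nonzero homogeneous polynomial on $\mathbb C^{r-1}$. Divide the relation by $u^{m-k}$ and restrict to $\{u=0\}$. By (2), and since $G(a,b)\ne0$,
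$$h(\ell(z))=0\qquad\text{for all $z$ near $a$ with }u(z)=0.\tag{3}$$

The homogenizations $\tilde u(t,z)=t\,u(z/t)$ and $\tilde\ell_j(t,z)=t\,\ell_j(z/t)$, for $1\le j\le r-1$, are linearly independent linear forms on $\mathbb C^{n+1}$. Hence $\tilde\ell$ maps the hyperplane $\{\tilde u=0\}$ onto $\mathbb C^{r-1}$. By (3) and homogeneity, the polynomial $h\circ\tilde\ell$ vanishes on this hyperplane near $(1,a)$, and therefore on all of it. So $h=0$, a contradiction. $\qquad\blacksquare$

**Comparison with [1].** The proof works with the single identity (1) throughout, so none of stage 1 is needed. Of stage 2, only the choice of a point remains. Reducible, degenerate and full-rank polynomials, with or without linear terms, all go through the same Steps 2 and 3. (For $r=1$, the only multi-index is the empty one and $h$ is a constant.) Stage 3 is replaced by the product rule and one restriction to a hyperplane.

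## 3. Arbitrary real-analytic $P$

The proof uses the bidegree assumption only lightly. For a real-analytic $P$, consider the $(n+1)\times(n+1)$ bordered complex Hessian
$$B_P=\begin{pmatrix}P&P_{\zeta_j}\\ P_{z_i}&P_{z_i\zeta_j}\end{pmatrix}.$$

**Theorem 2.** *Let $P$ and $Q$ be nonzero real-analytic germs at $p$, with $P$ vanishing at $p$. If $B_P(p,\bar p)$ has rank $s\ge1$, then for all $d\ge0$,*
$$\operatorname{rank}QP^d\ge\binom{s+d-1}{d}.$$

If $P$ has bidegree at most $(1,1)$, then $B_P(p,\bar p)$ is its coefficient matrix centered at $p$, so $s=\operatorname{rank}P$. If $P$ is a defining function of a real-analytic hypersurface whose Levi form has rank $\lambda$ at $p$, then $s=\lambda+2$.

*Proof.* For $s=1$ the claim says only that $QP^d\not\equiv0$. Let $s\ge2$ and $p=0$. Start from (1), with $\Omega$ so small that $B_P$ has rank at least $s$ throughout. We adjust each step of Section 2.

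*Step 1.* We need only a zero of $P$ in $\Omega$ at which the full gradient $\nabla P$ is nonzero. After a possible exchange of $z$ and $\zeta$, which transposes $B_P$, the rest of the step is unchanged.

If $\nabla P(0)\ne0$, take the origin. Otherwise, the Hessian of the quadratic part $q$ of $P$ contains a block of rank $s\ge 2$. So $q=x_1^2+\dots+x_\nu^2$ with $\nu\ge2$, in suitable linear coordinates $x$ on $\mathbb C^{2n}$. The point $v=(1,i,0,\dots,0)$ is a zero of $q$ with $\nabla q(v)\ne0$. The function $t^{-2}P(tx)$ is holomorphic near $(t,x)=(0,v)$ and equals $q(x)$ at $t=0$. By the implicit function theorem, for small $t$ it has a zero $x(t)$ near $v$ with nonzero $x$-gradient. For small $t\neq0$, the point $t\,x(t)$ is the required zero of $P$.

*Step 2.* Put $u=P(\cdot,b)$ and $\ell_j=P_{\zeta_j}(\cdot,b)$. The columns of $B_P(a,b)$ list the values and gradients at $a$ of $u,\ell_1,\dots,\ell_n$. The first column is nonzero, so we may renumber the $\zeta_j$ to make the first $s$ columns independent. Put $\ell=(\ell_1,\dots,\ell_{s-1})$ and define $F_\alpha$ as before, with $s$ in place of $r$. Formula (2) holds for the same reason.

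*Step 3.* A nontrivial relation among the $F_\alpha$ again gives a nonzero homogeneous $h$ of degree $k$ satisfying (3). The independence of the $s$ columns says that the map
$$(t,z)\mapsto\bigl(t\,u(z),\,t\,\ell(z)\bigr)\in\mathbb C^s$$
is a submersion at $(1,a)$. Hence every $y$ near $\ell(a)$ equals $t\,\ell(z)$ for some $(t,z)$ near $(1,a)$ with $u(z)=0$. Then $h(y)=t^kh(\ell(z))=0$. So $h=0$, a contradiction. $\qquad\blacksquare$
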